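\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\co}{\overline{H(D)}}
\newcommand{\mc}{\mathrm{mc}}
\newenvironment{open}{\par\medskip\noindent\textbf{Open question. }}{\par\medskip}

\begin{document}
\title{A Short Hardness Proof for Maximum Clique in Multiple Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A multiple interval graph is an intersection graph of unions of a fixed
number of intervals. Francis, Gon\c{c}alves and Ochem proved that MAXIMUM
CLIQUE is APX-complete in seven classes of such graphs, among them 2-interval
and 3-track graphs, and that it is NP-complete in unit 2-interval and unit
3-track graphs. We derive all these results from one reduction from MAXIMUM
CUT. The geometry consists of a table with five rows, two small modifications
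of it, and one formula for arcs. Planar graphs and grid drawings are not
needed. The proof also shows that the problem is APX-complete in unit
2-interval graphs, a case that those authors left open.
\end{abstract}

\section{Introduction}

Suppose that every vertex of a graph is given $t$ closed intervals of the
real line, and that two vertices are adjacent exactly when an interval of one
meets an interval of the other. The graph is then a \emph{$t$-interval graph}.
If there are $t$ disjoint lines, called tracks, and every vertex has one
interval on each of them, it is a \emph{$t$-track graph}. Replacing lines by
circles and intervals by arcs gives the \emph{$t$-circular interval} and
\emph{$t$-circular track} graphs. The prefix \emph{unit} requires all the
intervals or arcs to be equally long.

MAXIMUM CLIQUE asks for a largest set of pairwise adjacent vertices. Butman et
al.~\cite{Butman} proved it NP-hard in 3-interval graphs, and asked about
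2-interval graphs and about APX-hardness. K\"onig~\cite{Koenig} showed that it
is polynomial in 2-track graphs and NP-hard in 4-track graphs. Francis,
Gon\c{c}alves and Ochem~\cite{FGO} then proved that MAXIMUM CLIQUE is
\begin{itemize}
\item APX-complete in 2-interval, unit 3-interval, 3-track, unit 4-track, unit
2-circular interval, 2-circular track and unit 4-circular track graphs, and
\item NP-complete in unit 2-interval and unit 3-track graphs.
\end{itemize}
For the first statement they represent complements of subdivided graphs by six
tables of coordinates. For the second they draw a planar graph in a grid,
correct the parities of the resulting paths, embed the outcome in an auxiliary
graph, and represent its complement by two further tables. The only other
proof we know of is due to Jiang~\cite{Jiang}, who independently obtained the
case of 3-track graphs.

We prove both statements with one family of graphs, in which a vertex of a
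MAXIMUM CUT instance becomes a path and an edge becomes two vertices of degree
two. The main observation is that such a vertex can select its two neighbors
independently, one with each of its two unit intervals. An arbitrary graph can
therefore be encoded with unit 2-intervals. This gives APX-hardness in a class
where~\cite{FGO} obtains only NP-hardness, and three of the seven classes
contain this one. The representations on straight tracks come from cutting the
same line into overlapping pieces.

Several ingredients come from earlier work. Butman et al.\ and Jiang already
reduce from problems close to MAXIMUM CUT, and Lemma~\ref{lem:cut} adapts the
duplication and exchange argument found in~\cite{Jiang}. Bonnet, Grelier and
Miltzow~\cite{BGM}, working with disks and rectangles, pointed out that such
reductions can be easier to represent than subdivisions, because the object of
an edge has only two objects to avoid. From~\cite{FGO} we take the
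approximation algorithm, and the use of blocks of shifted intervals to test an
equality by two inequalities. Our blocks are also arranged much like those in
their unit representations of the auxiliary graph. There, however, a single
index positions all the intervals of a vertex, which ties the construction to
a grid.

Section~\ref{sec:approx} recalls why the problem is in APX.
Section~\ref{sec:apx} proves APX-completeness in the seven classes and in unit
2-interval graphs. Section~\ref{sec:np} treats unit 3-track graphs, and
Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}

The intervals or arcs of the vertices form a \emph{representation} of the
graph. As in~\cite{FGO}, a representation is part of the input. A vertex that
lacks an interval can be given one of the right length, away from all the
others, so we may leave intervals unspecified. In particular, each class grows
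with $t$. Each class is also contained in its circular version, since a line
can be closed into a long circle.

Fix a positive integer $M$ and let $L=2M+1$. For integers $s$ and $p$ with
$|p|\le M$, the interval in \emph{slot} $s$ with \emph{offset} $p$ is
\[
\iv{s}{p}=[\,sL+p,\ (s+1)L+p-1\,].
\]
In each construction, $M$ is the largest absolute value of an offset used. All
these intervals have length $2M$, and they obey three rules.
\begin{itemize}
\item Intervals in the same slot $s$ intersect: they contain $sL+M$.
\item $\iv{s}{p}$ and $\iv{s+1}{q}$ are disjoint if and only if $p\le q$.
\item Intervals whose slots differ by at least 2 are disjoint.
\end{itemize}

The \emph{cut} of a set $X\subseteq V(G)$ consists of the edges with exactly
one end in $X$, and $\mc(G)$ is the largest size of a cut. A random $X$ shows
that $\mc(G)\ge |E(G)|/2$. The only hardness results we use are that MAXIMUM
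CUT in simple unweighted graphs is NP-complete~\cite{GJS} and
APX-complete~\cite{PY,KMSV}.

\section{Approximation algorithm}
\label{sec:approx}

We include the following result, with essentially its original argument, so
that membership in APX is proved here too.

\begin{theorem}[\cite{FGO}]\label{thm:approx}
Let $t\ge2$. In $t$-interval, $t$-track, $t$-circular interval and
$t$-circular track graphs with positive vertex weights, a heaviest clique can
be approximated within a factor $t$ in polynomial time.
\end{theorem}
\begin{proof}
Let $K$ be a heaviest clique for the weights $w$. For $u\in K$, let $K_u$ be
the set of vertices of $K$ that cover one of the $t$ starting points of the
intervals or arcs of $u$. When two intervals or arcs meet, one contains the
starting point of the other. So for all $u,v\in K$ we have $v\in K_u$ or
$u\in K_v$. Hence $\sum_{u\in K}w(u)w(K_u)\ge w(K)^2/2$, and some $u$ has
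$w(K_u)\ge w(K)/2$. Split $K_u$ into $t$ parts according to the point covered.
The two heaviest parts form a clique of weight at least $w(K)/t$.

It thus suffices to try every pair of starting points and find a heaviest
clique among the vertices covering one of the two. These vertices induce the
complement of a bipartite graph, so this takes polynomial time.\qed
\end{proof}

\section{APX-hardness in multiple interval graphs}
\label{sec:apx}

Let $D$ be a directed graph whose vertices are positive integers. The
undirected graph $H(D)$ consists of
\begin{itemize}
\item a path $a_ib_ic_id_i$ for every vertex $i$ of $D$, and
\item a vertex $e_{ij}$, adjacent to $d_i$ and $a_j$, for every edge $(i,j)$
of $D$.
\end{itemize}
The letter naming a vertex is its \emph{type}. We order the types $a,b,c,d,e$
cyclically, so that every edge of $H(D)$ joins two consecutive types.

\begin{theorem}\label{thm:rep}
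For every $D$, the complement $\co$ of $H(D)$ is
\begin{itemize}
\item a unit 2-interval graph and a unit 4-track graph,
\item a 3-track graph, and
\item a 2-circular track graph.
\end{itemize}
Each of these representations can be computed from $D$ in polynomial time.
\end{theorem}

Before giving the representations we deduce the hardness. Let $G$ be a graph
with vertices $1,\dots,n$, with $m$ edges and without isolated vertices. For
$\ell\ge1$, an \emph{$\ell$-model} of $G$ is a graph consisting of
\begin{itemize}
\item disjoint paths $P_1,\dots,P_n$ with $\ell$ edges each, whose vertices
are colored alternately white and black, and
\item for each of the $2m$ ordered pairs $(u,v)$ with $uv\in E(G)$, a vertex
$z_{uv}$ adjacent to one black vertex of $P_u$ and one white vertex of $P_v$.
\end{itemize}
The two ends of $P_v$ have weight $\deg_G(v)$, its inner vertices have weight
$2\deg_G(v)$, and every $z_{uv}$ has weight 1.

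\begin{lemma}\label{lem:cut}
The maximum weight of an independent set in an $\ell$-model of $G$ is
$2m\ell+\mc(G)$. From an independent set of weight $W$, one can find in
polynomial time a cut of $G$ of size at least $W-2m\ell$.
\end{lemma}
\begin{proof}
The weight of an independent subset of $P_v$ is $\deg_G(v)$ times the number
of edges of $P_v$ that it touches. This is $\ell\deg_G(v)$ for the two color
classes, and at most $(\ell-1)\deg_G(v)$ for every other independent subset.

For $X\subseteq V(G)$, let $S_X$ consist of the white class of $P_v$ for
$v\in X$, the black class of $P_v$ for $v\notin X$, and all the $z_{uv}$ with
no neighbor in these classes. The latter are the $z_{uv}$ with $u\in X$ and
$v\notin X$. So $S_X$ is independent, and its weight is $2m\ell$ plus the size
of the cut of $X$.

Now let $S$ be any independent set. Whenever $S\cap P_u$ is not a color class,
replace it by the black class, and remove from $S$ all vertices of the form
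$z_{uv}$. The set stays independent, gains weight at least $\deg_G(u)$, and
loses at most $\deg_G(u)$. In the end $S\subseteq S_X$, where $X$ is the set
of those $v$ for which $S\cap P_v$ is white.\qed
\end{proof}

The weights are easily removed. In a representation of the complement of a
model, replace each vertex of weight $w$ by $w$ copies with the same
intervals. The copies are pairwise adjacent and have the same other neighbors.
The resulting \emph{expanded graph} thus has clique number $2m\ell+\mc(G)$,
and a clique of size $W$ in it gives a cut of size at least $W-2m\ell$.

\begin{theorem}\label{thm:apx}
MAXIMUM CLIQUE is APX-complete in each of the following classes:
\begin{itemize}
\item unit 2-interval graphs, and hence 2-interval, unit 3-interval and unit
2-circular interval graphs,
\item unit 4-track graphs, and hence unit 4-circular track graphs,
\item 3-track graphs, and
\item 2-circular track graphs.
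\end{itemize}
Its decision version is NP-complete in all of them.
\end{theorem}
\begin{proof}
Membership in NP is clear, and Theorem~\ref{thm:approx} gives membership in
APX. Given $G$, obtain $D$ by directing every edge both ways. Then $H(D)$ is a
3-model of $G$, with $P_v=a_vb_vc_vd_v$, with $a_v$ white, and with
$z_{uv}=e_{uv}$. By Theorem~\ref{thm:rep} we can represent the expanded graph
in any of the listed classes. Its clique number is
\[
\omega=6m+\mc(G)\le 13\,\mc(G),
\]
and a clique of size $\omega-\delta$ gives a cut of size at least
$\mc(G)-\delta$. This is an L-reduction from MAXIMUM CUT, and also a reduction
between the decision problems.\qed
\end{proof}

The next three subsections prove the three items of Theorem~\ref{thm:rep}. All
the coordinates are explicit, which gives the claim about running time.

\subsection{Unit 2-interval and unit 4-track graphs}
\label{sec:line}

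Each vertex receives two intervals, whose slots and offsets are given by the
table below. For instance, $e_{ij}$ receives $\iv{2}{-i}$ and $\iv{4}{j}$.
\[
\setlength{\arraycolsep}{9pt}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c|}
\text{slot}&1&2&3&4&5\\\hline
a_i   &    &    &  i &   & i\\
b_i   & -i &    &    & i &  \\
c_i   &    & -i &    &   & i\\
d_i   & -i &    & -i &   &  \\
e_{ij}&    & -i &    & j &  \\\hline
\end{array}
\]
We must show that two vertices receive disjoint sets exactly when they are
adjacent in $H(D)$. Vertices of the same type share a slot. So do vertices of
non-consecutive types: the pairs $bd$, $ce$, $ad$, $be$, $ac$ share slots
$1,2,3,4,5$ respectively. Consecutive types share no slot, and comparing their
offsets in neighboring slots gives the conditions for disjointness:
\[
\setlength{\arraycolsep}{6pt}
\begin{array}{llcl}
a_i\text{ and }b_k: & i\le k\le i &\iff& k=i,\\
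b_i\text{ and }c_k: & -i\le -k\ \text{ and }\ i\le k &\iff& k=i,\\
c_i\text{ and }d_k: & -k\le -i\le -k &\iff& k=i,\\
d_k\text{ and }e_{ij}: & -k\le -i\le -k\le j &\iff& k=i,\\
e_{ij}\text{ and }a_k: & -i\le k\le j\le k &\iff& k=j.
\end{array}
\]
The last two lines use that $i,j,k$ are positive. These are exactly the edges
of $H(D)$, so the table is a unit 2-interval representation of $\co$.

For $s=1,2,3,4$, copy the intervals of slots $s$ and $s+1$ to track $s$. No
intersection is created or lost, and no vertex uses two neighboring slots.
This is therefore a unit 4-track representation of $\co$.

\subsection{3-track graphs}
\label{sec:three}

This time copy slots $1,2$ to a track $T_1$, slots $2,3,4$ to a track $T_2$,
and slots $4,5$ to a track $T_3$. Call this the \emph{three-track layout}. Its
intersection graph is again $\co$. Its only defect is that each $e_{ij}$ has
two intervals on $T_2$, one of which must be deleted. Intersections within
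slot 2 or within slot 4 also occur on $T_1$ or $T_3$, so a deletion matters
only for the intervals $\iv{3}{k}$ of $a_k$ and $\iv{3}{-k}$ of $d_k$. Thus:
\begin{itemize}
\item[(A)] deleting $\iv{2}{-i}$ from $T_2$ loses only the edges $e_{ij}d_k$
with $k>i$;
\item[(B)] deleting $\iv{4}{j}$ from $T_2$ loses only the edges $e_{ij}a_k$
with $k>j$.
\end{itemize}
There is room for a repair, since type $d$ is absent from $T_3$ and type $a$
from $T_1$.

Apply (A) to every $e_{ij}$. On $T_3$, give every $d_k$ the interval
$\iv{3}{k}$, and move the left end of the interval of $e_{ij}$ from $4L+j$ to
$4L+i$. The latter interval still contains $4L+M$ and keeps its right end, so
its intersections in slots 4 and 5 are unchanged. It meets $\iv{3}{k}$ if and
only if $k>i$, which restores the lost edges. Any other interval that meets
$\iv{3}{k}$ on $T_3$ belongs to a vertex of type $b$ or $d$, and this vertex is
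adjacent to $d_k$ in $\co$ anyway. We have obtained a 3-track representation
of $\co$.

\subsection{2-circular track graphs}

Number the types $a,\dots,e$ by $0,\dots,4$ modulo 5. Let $p(u)=q(u)=i$ for
$u\in\{a_i,b_i,c_i,d_i\}$, and let $p(e_{ij})=i$ and $q(e_{ij})=j$. Then a
vertex $u$ of type $s$ and a vertex $v$ of type $s+1$ are adjacent in $H(D)$
if and only if $q(u)=p(v)$.

Let $M=\max V(D)$. For each sign $\sigma\in\{+1,-1\}$ take a circle
$\mathbb{R}/5L\mathbb{Z}$, and on it give each vertex $u$ of type $s$ the arc
\[
[\,2sL+\sigma p(u),\ (2s+2)L+\sigma q(u)-1\,].
\]
This arc contains the points $2sL+M$ and $(2s+1)L+M$. As
$2(s+2)+1\equiv 2s\pmod 5$, all the arcs of types $s$ and $s+2$ share a point.
So arcs of equal or non-consecutive types intersect.

If $u$ has type $s$ and $v$ has type $s+1$, their arcs lie in
$[2sL-M,(2s+4)L+M]$, which is less than a full turn. They are thus disjoint if
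and only if $\sigma q(u)\le\sigma p(v)$. This holds for both signs exactly
when $q(u)=p(v)$. The two circles therefore represent $\co$, and
Theorem~\ref{thm:rep} is proved.\qed

\section{NP-hardness in unit 3-track graphs}
\label{sec:np}

The repair in Section~\ref{sec:three} changes the length of some intervals.
This can be avoided when the edges of $D$ form two increasing families, by
using (A) for one family and (B) for the other.

\begin{lemma}\label{lem:unit}
Let $N$ be an integer, and let $g:V(D)\to\mathbb{Z}$ be strictly increasing
with $g(i)\le i+N$ for all $i$. Suppose that every edge $(i,j)$ of $D$ has
$j=g(i)$ or $j=i+N$. Then a unit 3-track representation of $\co$ can be
computed from $D$, $N$ and $g$ in polynomial time.
\end{lemma}
\begin{proof}
Start from the three-track layout. Apply (A) to $e_{ij}$ if $j=g(i)$, and (B)
otherwise. Give every $d_k$ the interval $\iv{3}{g(k)}$ on $T_3$, and every
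$a_k$ the interval $\iv{3}{N-k}$ on $T_1$. New intersections of types $dd$,
$db$, $aa$ and $ac$ are edges of $\co$. The remaining ones are as follows:
\[
d_k\text{ meets }e_{ij}\text{ on }T_3\iff g(k)>j,
\qquad
a_k\text{ meets }e_{ij}\text{ on }T_1\iff k>i+N.
\]
Every edge $(i,j)$ satisfies $g(i)\le j\le i+N$. So the first condition
implies $k>i$, the second implies $k>j$, and only edges of $\co$ are created.
If $j=g(i)$, the first condition is equivalent to $k>i$, which restores the
edges lost in (A). If $j=i+N$, the second is equivalent to $k>j$, which
restores those lost in (B).\qed
\end{proof}

\begin{theorem}\label{thm:np}
In unit 3-track graphs, MAXIMUM CLIQUE is NP-complete.
\end{theorem}
\begin{proof}
Let $G$ be as in Section~\ref{sec:apx}. Direct its edges arbitrarily, and list
them as $(u_0,v_0),\dots,(u_{2m-1},v_{2m-1})$, writing each edge twice in
succession. Let $N=3n$. The directed graph $D$ has \emph{rows}
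$r=0,\dots,2m-1$, where row $r$ consists of the vertices $rN+1,\dots,rN+n$.
Its edges are
\begin{itemize}
\item $(i,i+N)$ for every vertex $i$ outside the last row, and
\item one edge $(rN+u_r,\,rN+v_r)$ inside each row $r$.
\end{itemize}
For $i$ in row $r$, let $g(i)=i+v_r-u_r$. This translates each row by less than
$n$, and the rows are more than $2n$ apart. So $g$ is strictly increasing, and
Lemma~\ref{lem:unit} applies.

We check that $H(D)$ is a model of $G$. For each $v\in V(G)$, the edges of the
first kind link the paths $a_ib_ic_id_i$ with $i=v,N+v,2N+v,\dots$, through
the vertices $e_{i,i+N}$, into one path $P_v$ with $\ell=10m-2$ edges. Color
it starting with $a_v$ white. The vertices $a_{rN+v}$ and $d_{rN+v}$ lie at
distances $5r$ and $5r+3$ from $a_v$ along $P_v$. They are respectively white
and black for even $r$, and black and white for odd $r$. The edge inside row
$r$ thus supplies the vertex $z_{u_rv_r}$ if $r$ is even, and $z_{v_ru_r}$ if
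$r$ is odd. Each edge of $G$ occurs in one even and one odd row, so $H(D)$ is
an $\ell$-model of $G$.

The expanded graph is a unit 3-track graph, computable in polynomial time, and
by Lemma~\ref{lem:cut} its clique number is $2m\ell+\mc(G)$.\qed
\end{proof}

\section{Concluding remarks}
\label{sec:end}

Our proofs do not need the representations of complements of subdivisions
given in~\cite{FGO}, but the table of Section~\ref{sec:line} does strengthen
one of them. Let $Subd_4(G)$ arise from $G$ by subdividing every edge four
times. Its complement, shown in~\cite{FGO} to be a 2-interval graph, is in
fact a unit 2-interval graph. To see this, number the half-edges of $G$ from 1
to $2m$ so that those at a vertex $v$ form a range $p_v,\dots,q_v$ (take
$p_v=1$ and $q_v=0$ if $v$ is isolated). For each edge with half-edges $i<j$,
take $e_{ij},a_j,b_j,c_j$ from the table. In place of type $d$, give each
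vertex $v$ of $G$ the intervals $\iv{1}{-q_v}$ and $\iv{3}{-p_v}$. In the third
and fourth conditions of Section~\ref{sec:line}, the equality $k=i$ becomes
$p_v\le i\le q_v$. So an edge $uv$, with half-edges $i$ at $u$ and $j$ at $v$,
becomes the path $u\,e_{ij}\,a_j\,b_j\,c_j\,v$, as required.

Theorem~\ref{thm:apx} answers the question of~\cite{FGO} on the APX-hardness
of MAXIMUM CLIQUE in unit 2-interval graphs. The reduction of
Section~\ref{sec:np} does not preserve approximation, since $\ell$ grows with
$m$. To our knowledge, the following questions from~\cite{FGO} are still
unanswered.

\begin{open}
Does APX-hardness extend to unit 3-track graphs, or at least to unit
3-circular track graphs?
\end{open}

\begin{open}
Can a maximum clique of a unit 2-circular track graph be found in polynomial
time?
\end{open}

\begin{thebibliography}{8}

\bibitem{BGM}
\'Edouard Bonnet, Nicolas Grelier, and Tillmann Miltzow.
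\newblock Maximum clique in disk-like intersection graphs.
\newblock In {\em Proc. FSTTCS 2020}, LIPIcs, article 17, 2020.
arXiv:2003.02583.

\bibitem{Butman}
Ayelet Butman, Danny Hermelin, Moshe Lewenstein, and Dror Rawitz.
\newblock Optimization problems in multiple-interval graphs.
\newblock In {\em Proc. SODA 2007}, pages 268--277, 2007.

\bibitem{FGO}
Mathew C. Francis, Daniel Gon\c{c}alves, and Pascal Ochem.
\newblock The maximum clique problem in multiple interval graphs.
\newblock {\em Algorithmica}, 71(4):812--836, 2015. arXiv:1201.0043.

\bibitem{GJS}
Michael R. Garey, David S. Johnson, and Larry Stockmeyer.
\newblock Some simplified NP-complete graph problems.
\newblock {\em Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem{Jiang}
Minghui Jiang.
\newblock Clique in 3-track interval graphs is APX-hard.
\newblock arXiv:1204.2202, 2012.

\bibitem{KMSV}
Sanjeev Khanna, Rajeev Motwani, Madhu Sudan, and Umesh Vazirani.
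\newblock On syntactic versus computational views of approximability.
\newblock {\em SIAM J. Comput.}, 28(1):164--191, 1998.

\bibitem{Koenig}
Felix G. K\"onig.
\newblock {\em Sorting with objectives}.
\newblock PhD thesis, Technische Universit\"at Berlin, 2009.

\bibitem{PY}
Christos H. Papadimitriou and Mihalis Yannakakis.
\newblock Optimization, approximation, and complexity classes.
\newblock {\em J. Comput. System Sci.}, 43:425--440, 1991.

\end{thebibliography}
\end{document}
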